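# Exponential protection from chaos in driven transmons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strong off-resonant drives make much of the transmon spectrum chaotic. Below a critical photon number, the resulting errors on the computational states were predicted to fall exponentially with $\sqrt{E_J/E_C}$. This prediction has rested on numerics and tunneling heuristics, while rigorous normal forms give only stretched exponentials. Here we prove the exponential law for a transmon under a classical drive, keeping the full cosine potential and making no expansion in the drive amplitude. Around a generic stable periodic orbit, leakage from the regular island is at most $\exp(-c\sqrt{E_J/E_C})$ for times as long as any fixed power of $E_J/E_C$. Outside a set of drive amplitudes of vanishing measure, the computational states survive for exponentially long times. Their charge dispersion, including its chaos-assisted peaks, is then exponentially small. The bounds hold for all offset charges at once. For drives above the plasma frequency, protection extends to the photon number at which the central orbit loses stability, which we bound from below in closed form. The results are asymptotic in $E_J/E_C$.

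## I. Introduction

The transmon owes its coherence to a charge dispersion that is exponentially small in $\sqrt{E_J/E_C}$ [1]. Readout and parametric gates, however, require strong drives, and these cause transitions out of the computational subspace [2]. Cohen, Petrescu, Shillito and Blais [3] connected such transitions to the chaotic layer of the driven pendulum. They found that chaos-assisted phase slips increase the charge dispersion by orders of magnitude, and they defined a critical photon number from the area of the regular island. Below it, they predicted that errors remain exponentially small in $\sqrt{E_J/E_C}$.

Later work made the threshold quantitative through numerical branch analysis [4] and measured its dependence on offset charge [5]. The dominant resonances were shown to weaken exponentially with drive frequency [6]. Analytical criteria for the breakdown of the dissipative steady state have been derived [7], and the collapse of the Josephson potential has been observed [8].

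To our knowledge, the exponential law itself has not been proved. Its support comes from simulations and from models of regular-to-chaotic tunneling [9]. As Ref. [3] cautions, resonance-assisted tunneling [10] could alter it, because a deeper transmon resolves more of the nonlinear resonances inside its island. The same resonances limit rigorous methods. In terms of an effective Planck constant $\hbar$, approximate eigenstates on a stable orbit have errors smaller than any power of $\hbar$ [11]. Optimally truncated normal forms, near a potential minimum or on Kolmogorov-Arnold-Moser (KAM) tori, reach $\exp(-c\hbar^{-a})$, with $a<1$ because of small divisors [12,13].

Here we obtain $a=1$ for the driven transmon, in two steps.

1. We treat each KAM torus as a barrier of only polynomial accuracy, and show that of order $1/\hbar$ nested barriers act in series. This gives exponential confinement for polynomially long times.
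2. We show that, for most drive amplitudes, a polynomial time suffices to resolve the computational states from every other level of the island. This extends the confinement to exponentially long times.

Several ingredients have precedents. That KAM tori act as quantum barriers was seen numerically in Ref. [14]. Our exponential weights are in the spirit of Ref. [15], and varying a parameter to separate levels was used for KAM systems in Ref. [16].

Section II introduces the model. Section III proves confinement, and Sec. IV treats the computational states. Section V gives the critical photon number. The technical estimates are in the appendices.

## II. Driven transmon near a periodic orbit

We consider the Hamiltonian $4E_C(\mathbf n-n_g)^2-E_J\cos\phi+\varepsilon_d\cos(\omega_dt)\,\mathbf n$. A resonator holding $\bar n$ photons corresponds to $\varepsilon_d=2g\sqrt{\bar n}$. Following Ref. [3], we measure energy in units of $E_J$ and time in units of $1/\omega_p$, with $\omega_p=\sqrt{8E_JE_C}$. Up to a scalar of zero mean,

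$$H(t)=\tfrac12p^2-\cos\phi+\varepsilon\cos(\omega t)\,p,\qquad p=\hbar(\mathbf n-n_g).\tag{1}$$

Throughout, $\hbar=\sqrt{8E_C/E_J}$ is the effective Planck constant, $\varepsilon=\varepsilon_d/\omega_p$, $\omega=\omega_d/\omega_p$ and $T=2\pi/\omega$. The phase is compact, and $U(t)$ is the exact propagator.

### A. Classical model

Let $\phi_*(t)$ be a real $T$-periodic solution of

$$\ddot\phi+\sin\phi=-\varepsilon\omega\sin\omega t.\tag{2}$$

Small deviations from it obey Hill's equation

$$\ddot\xi+\cos\phi_*(t)\,\xi=0.\tag{3}$$

We call the orbit *stable* if Eq. (3) has a solution $\xi=b(t)e^{-i\nu t}$ with $\nu$ real, $b$ of period $T$, and $\xi\dot{\bar\xi}-\bar\xi\dot\xi=i$. Then $\nu$ is the Stark-shifted plasma frequency.

In the action-angle variables of Eq. (3), the deviation is $x=\phi-\phi_*=\sqrt I\,(be^{-i\theta}+\bar be^{i\theta})$. The Hamiltonian is $\nu I+W(x,t)$, with

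$$W(x,t)=-\cos(\phi_*+x)+\cos\phi_*-x\sin\phi_*-\tfrac12x^2\cos\phi_*=O(x^3).$$

If there is no resonance of order at most four, its Birkhoff normal form is $\nu I+\frac12\beta I^2+O(I^{5/2})$, where $\beta$ is the dressed anharmonicity.

We call a compact interval $\mathcal E$ of amplitudes *regular to order* $q_0\ge4$ if it carries stable orbits, with $\phi_*$, $b$ and $\nu$ analytic in $(t,\varepsilon)$, such that

$$q\nu\notin\omega\mathbb Z\quad(1\le q\le q_0),\qquad\beta\ne0,\qquad d\nu/d\varepsilon\ne0.$$

Section V shows that these conditions typically fail only at isolated amplitudes.

To magnify the vicinity of the orbit, set $I=\rho y$ with $\rho$ small. The Hamiltonian becomes

$$\mathsf H(y,\theta,t)=\nu y+F\big(\sqrt y\,(be^{-i\theta}+\bar be^{i\theta}),t\big),\qquad F(x,t)=\rho^{-1}W(\sqrt\rho\,x,t).\tag{4}$$

The KAM theorem gives the following description of its invariant tori (Appendix A).

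**Lemma 1.** Let $\mathcal E$ be regular to order 4. There is $\sigma\in(0,1/10]$ such that, with $\kappa=\sigma/100$, the following holds for any $\eta>0$, all sufficiently small $\rho$ and all $\varepsilon\in\mathcal E$. There is a set $\mathcal C\subset[1-\kappa,1+\kappa]$ of measure at least $\kappa$. Each $Y\in\mathcal C$ labels an invariant torus $y=Y+\partial_\theta S_Y(\theta,t)$ with an angle $\vartheta=\theta+u_Y(\theta,t)$. On this torus,

$$\partial_\theta(\partial_tS_Y+\mathsf H)=0,\qquad(\partial_t+\partial_y\mathsf H\,\partial_\theta)\vartheta=\nu_Y.\tag{5}$$

The functions $S_Y$ and $u_Y$ are periodic and real analytic. For real $t$ and $|\mathrm{Im}\,\theta|\le4\sigma$, they and their first derivatives are bounded by $\eta$, and

$$|S_Y-S_{Y'}|\le\eta\,|Y-Y'|.\tag{6}$$

The frequencies satisfy, uniformly in $Y$ and $\varepsilon$,

$$|e^{iq\nu_YT}-1|\ge c/q^2\qquad(q\in\mathbb Z,\ q\ne0).\tag{7}$$

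From here on, $C$ and $c$ are positive constants that may change from line to line. They may depend on $\rho$, which is fixed before $\hbar\to0$. They never depend on $\hbar$, $n_g$, $\varepsilon\in\mathcal E$ or the torus.

### B. Quantum model

We first let the phase run over the real line. The change of variables above is affine, so a $T$-periodic Gaussian unitary $\mathcal U(t)$ implements it exactly. With a choice of energy zero that does not involve $n_g$, the Schrödinger equation becomes $i\partial_t\psi=G\psi$, where

$$G=\nu N+\hbar^{-1}W\big(\sqrt\hbar\,(ba+\bar ba^\dagger),t\big),\qquad N=a^\dagger a.\tag{8}$$

Let $\mathcal F_I$ be the span of the Fock states $|m\rangle$ with $\hbar m\le I$. It represents a disc of action $I$ around the orbit.

To return to the compact phase, fix a smooth cutoff $\zeta$ equal to 1 on $[-2,2]$ and supported in $(-3,3)$. Define $\mathcal J(t)\psi$ as the $2\pi$-periodic extension of $e^{in_g\phi}\zeta(\phi-\phi_*)\,\mathcal U(t)\psi$. The offset charge enters only here.

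Set $h=\hbar/\rho$ and $M=\lfloor2/h\rfloor$. Let $G_M$ be the compression of $G$ to $\mathcal F_{2\rho}$, that is, to $m\le M$. We write $K=-i\partial_t+G_M$, and $P_{\rm edge}$ for the projector on $hm>3/2$.

For small $\rho$, the map $\mathcal J$ is isometric on $\mathcal F_{2\rho}$ up to $e^{-c/\hbar}$. Moreover, every normalized solution of $K\psi=0$ satisfies (Appendix D)

$$\|U(t)\mathcal J(0)\psi(0)-\mathcal J(t)\psi(t)\|\le\frac C\hbar\int_0^t\big(\|P_{\rm edge}\psi(t')\|+e^{-c/\hbar}\big)\,dt'.\tag{9}$$

It therefore suffices to show that solutions of a finite problem, independent of $n_g$, stay away from the edge.

## III. Invariant tori as quantum barriers

Our first result holds at every amplitude of a regular interval.

**Theorem 1.** Let $\mathcal E$ be regular to order 4 and let $k\ge1$ be an integer. For all sufficiently small $\rho$ there are $c,\hbar_0>0$ with the following property. For all $\hbar<\hbar_0$, $\varepsilon\in\mathcal E$ and $n_g$, a normalized state initially in $\mathcal J(0)\mathcal F_{\rho/2}$ stays within $e^{-c/\hbar}$ of $\mathcal J(t)\mathcal F_{2\rho}$ for $0\le t\le\hbar^{-k}$.

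For the proof, we apply Lemma 1 with

$$r=k+2,\qquad\delta=\frac{\sigma}{8r},\qquad\eta=\frac{\kappa\delta}{4}.\tag{10}$$

The set $\mathcal C$ meets at least $j_{\max}=\lceil\kappa/h\rceil$ of the cells $[hm,hm+h)$. We choose integers $m_1<\dots<m_{j_{\max}}$ and tori $Y_j\in[hm_j,hm_j+h)$, and write $S_j,\vartheta_j,\nu_j$ for their data.

### A. A single torus

Identify $|m\rangle$ with $e^{im\theta}$, and extend $G_M$ by zero to all $m\in\mathbb Z$. The frame adapted to torus $j$ is defined by

$$(\mathcal W_jf)(\theta)=e^{im_j\theta+iS_j(\theta,t)/h}\,(e^{\gamma_j}f)\big(\vartheta_j(\theta,t)\big).\tag{11}$$

Here $\gamma_j(\vartheta,t)$ is a periodic function, analytic and uniformly bounded for $|\mathrm{Im}\,\vartheta|\le3\sigma/2$, to be chosen below. Since $S_j$ is real, $\mathcal W_j$ and $\mathcal W_j^{-1}$ have uniformly bounded norms.

Their matrix elements are integrals over $\theta$. Shifting the contour to $\mathrm{Im}\,\theta=\pm\sigma$ gives

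$$|\langle m_j+l|\mathcal W_j|m\rangle|,\ |\langle m|\mathcal W_j^{-1}|m_j+l\rangle|\le Ce^{-\sigma|l-m|+\eta|m|+\eta/h}.\tag{12}$$

For two tori with $\Delta=m_j-m_{j'}>0$, Eq. (6) gives $|S_j-S_{j'}|/h\le2\eta\Delta$. The same shift then yields

$$|\langle m|\mathcal W_j^{-1}\mathcal W_{j'}|m'\rangle|\le Ce^{-\sigma|\Delta+m-m'|+\eta(|m|+|m'|+2\Delta)}.\tag{13}$$

The large factor $e^{\eta/h}$ is absent from Eq. (13). This is what lets us compare tori that are only a few levels apart.

Let $P_+$ and $P_-$ project on $m\ge0$ and $m<0$. In frame $j$, they select the outside and the inside of the torus. Appendices B and C show that a slightly dressed $P_+$ is almost conserved.

**Lemma 2.** For a suitable $\gamma_j$ and small $h$, there is a $T$-periodic operator $Q_j$ such that, with $K_j=\mathcal W_j^{-1}K\mathcal W_j$,

$$\begin{aligned}|\langle m'|Q_j-P_+|m\rangle|&\le Ch\,e^{-\sigma(|m|+|m'|)/2},\\ |\langle m'|[K_j,Q_j]|m\rangle|&\le Ch^re^{-\sigma(|m|+|m'|)/2}.\end{aligned}\tag{14}$$

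### B. Many tori in series

Let $K\psi=0$, with $\psi(0)\in\mathcal F_{\rho/2}$ normalized, and put $f_j=\mathcal W_j^{-1}\psi$. We measure the amplitude outside torus $j$ and the amplitude near it by

$$p_j=\|P_+f_j\|,\qquad\ell_j=\sum_me^{-\sigma|m|/2}|\langle m|f_j\rangle|.$$

The vector $\mathcal W_jQ_jf_j$ evolves under the Hermitian operator $G_M$ with the source $\mathcal W_j[K_j,Q_j]f_j$. By Eq. (14), this source has norm at most $Ch^r\ell_j$, and $\|(Q_j-P_+)f_j\|\le Ch\ell_j$. Hence, for $0\le t\le h^{1-r}$,

$$p_j(t)\le Cp_j(0)+Ch\sup_{t'\le t}\ell_j(t').\tag{15}$$

Next we bound $\ell_j$ using the tori further in. Its terms with $m\ge0$ sum to at most $Cp_j$. For $m<0$, take $j'=j-d$ with $d=d_0+2|m|$, where $d_0$ is an integer fixed below. Write

$$f_j=\mathcal W_j^{-1}\mathcal W_{j'}(P_+f_{j'}+P_-f_{j'}).$$

We have $\Delta\ge d\ge2|m|$. For $m'<0$, the exponent in Eq. (13) is therefore at most $-\sigma d/4-\sigma|m'|/2$, so

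$$|\langle m|f_j\rangle|\le Cp_{j-d}+Ce^{-\sigma d/4}\ell_{j-d}.\tag{16}$$

If $j-d<1$, we use $|\langle m|f_j\rangle|\le C$ instead.

Let $\mathsf P$ and $\mathsf L$ be the suprema of $e^{\sigma j/8}p_j$ and $e^{\sigma j/8}\ell_j$ over $j$ and $0\le t\le h^{1-r}$. Both are finite. Multiplying Eq. (16) by $e^{\sigma j/8-\sigma|m|/2}$ and summing over $m$ gives

$$\mathsf L\le Ce^{\sigma d_0/8}(\mathsf P+1)+Ce^{-\sigma d_0/8}\,\mathsf L,$$

with $C$ independent of $d_0$. A large fixed $d_0$ thus gives $\mathsf L\le C(\mathsf P+1)$.

Initially the state is supported on $hm\le1/2$, so Eq. (12) gives $p_j(0)\le Ce^{-\sigma/4h}$. Equation (15) then implies $\mathsf P\le C+Ch(\mathsf P+1)$, and $\mathsf P\le C$ for small $h$. For the outermost torus this means

$$p_{j_{\max}}\le Ce^{-\sigma\kappa/8h}.$$

By Eq. (12), the remaining part $\mathcal W_{j_{\max}}P_-f_{j_{\max}}$ of $\psi$ has norm at most $Ce^{-\sigma/4h}$ on the edge. Since $h^{1-r}\ge\hbar^{-k}$ for small $\hbar$, we conclude that

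$$\|P_{\rm edge}\psi(t)\|\le e^{-c/\hbar},\qquad0\le t\le\hbar^{-k}.\tag{17}$$

Together with Eq. (9), this proves Theorem 1. ∎

The argument uses nothing about the motion between the tori except unitarity. Resonance chains and chaotic layers in those gaps are therefore fully accounted for.

## IV. Consequences for the computational states

We now pass to exponentially long times, at the cost of excluding a small set of amplitudes.

**Theorem 2.** Let $k\ge1$ be an integer and let $\mathcal E$ be regular to order $6k+15$. There are $\rho,c,C,\hbar_0>0$ and, for each $\hbar<\hbar_0$, a set $\mathcal B_\hbar\subset\mathcal E$ of measure at most $C\hbar^k$ with the following property. For $\varepsilon\in\mathcal E\setminus\mathcal B_\hbar$ and $\alpha=0,1$, there are real numbers $\mu_\alpha$ and orthonormal $T$-periodic states $\chi_\alpha(t)=|\alpha\rangle+O(\sqrt\hbar)$ in $\mathcal F_{2\rho}$ such that

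$$\big\|U(t)\mathcal J(0)\chi_\alpha(0)-e^{-i\mu_\alpha t}\mathcal J(t)\chi_\alpha(t)\big\|\le t\,e^{-c/\hbar}\tag{18}$$

for all $t\ge0$ and all $n_g$. None of $\mathcal B_\hbar$, $\mu_\alpha$ and $\chi_\alpha$ depends on $n_g$.

### A. Resonances inside the island

We first decouple $|0\rangle$ and $|1\rangle$ to finite order. Expand $G=\nu N+\sum_{l\ge1}\hbar^{l/2}G_l$, where $G_l$ has degree $l+2$ in $a$ and $a^\dagger$. At order $\hbar^{l/2}$, Schrieffer-Wolff perturbation theory couples $|\alpha\rangle$ only to states with $|m-\alpha|\le3l$. Removing such a coupling requires only $(m-\alpha)\nu\notin\omega\mathbb Z$, by Eq. (B3) with $\nu$ in place of $\nu_j$. The oscillating part of each diagonal entry is removed by a phase.

Carrying this out for $l\le2k+5$ gives a periodic unitary $R=1+O(\sqrt\hbar)$. It is analytic in $(t,\varepsilon)$, acts on a fixed finite number of Fock states, and satisfies, in operator norm,

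$$R^\dagger KR=-i\partial_t+\big(\tilde\mu_0\oplus\tilde\mu_1\oplus G^\perp(t)\big)+O(\hbar^{k+3}).\tag{19}$$

Here $\tilde\mu_\alpha=\alpha\nu+O(\sqrt\hbar)$, and $G^\perp$ acts on $2\le m\le M$. The estimates on $R$ and $\tilde\mu_\alpha$ also hold for their derivatives.

The Stark shift moves all levels of $G^\perp$ in the same direction relative to the computational states. Indeed, Appendix D shows that $\partial_\varepsilon G^\perp=[\partial_\varepsilon\nu+O(\sqrt\rho)]N$ as a quadratic form. Since $N\ge2$ on this block, for small $\rho$ we have

$$\frac12\le\frac{\partial_\varepsilon(G^\perp-\tilde\mu_\alpha)}{\partial_\varepsilon\nu}\le\frac C\hbar.\tag{20}$$

The one-period propagator of $G^\perp$ is a unitary matrix analytic in $\varepsilon$, so its eigenvalues and eigenvectors can be chosen analytic [17]. The slope of each quasienergy is the period average of $\langle\partial_\varepsilon G^\perp\rangle$.

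By Eq. (20), each of the $O(1/\hbar)$ quasienergies therefore passes $\tilde\mu_\alpha$ modulo $\omega$ at most $C/\hbar$ times, with a relative slope bounded away from zero. Let $\mathcal B_\hbar$ be the set of amplitudes where one of them lies within $\hbar^{k+2}$ of $\tilde\mu_0$ or $\tilde\mu_1$. Its measure is at most $C\hbar^{-2}\hbar^{k+2}=C\hbar^k$.

Outside $\mathcal B_\hbar$, the error in Eq. (19) is smaller than the gap by a factor of order $\hbar$. The propagator $U_M(T)$ of $G_M$ then has a simple eigenvalue $e^{-i\mu_\alpha T}$, with $\mu_\alpha=\tilde\mu_\alpha+O(\hbar^{k+3})$. This eigenvalue lies at distance at least $c\hbar^{k+2}$ from all others. We take $\chi_\alpha(t)=|\alpha\rangle+O(\sqrt\hbar)$ to be its Floquet mode.

### B. From polynomial to exponential times

Consider the filter

$$\Pi=\left[\frac{1+e^{i\mu_\alpha T}U_M(T)}2\right]^n,\qquad n=\lceil\hbar^{-2k-5}\rceil.\tag{21}$$

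It leaves $\chi_\alpha(0)$ unchanged. It multiplies every other eigenvector by a number of modulus at most $\exp(-cn\hbar^{2k+4})\le e^{-c/\hbar}$. For $0\le t\le T$ we thus have

$$U_M(t)\Pi|\alpha\rangle=\langle\chi_\alpha(0)|\alpha\rangle\,e^{-i\mu_\alpha t}\chi_\alpha(t)+O(e^{-c/\hbar}).$$

By the binomial theorem, the left side is a combination of the vectors $U_M(t+lT)|\alpha\rangle$ with $l\le n$. The moduli of its coefficients sum to one. Equation (17), with $2k+6$ in place of $k$, applies to each of these vectors.

It follows that $\|P_{\rm edge}\chi_\alpha(t)\|\le Ce^{-c/\hbar}$ over one period. Because $\chi_\alpha$ is periodic, this holds at all times. Equation (9) now gives Eq. (18), which proves Theorem 2. ∎

### C. Lifetime and charge dispersion

Theorem 2 controls three effects discussed in Ref. [3].

*Lifetime.* Any superposition of the two states keeps its populations, and precesses at the frequency $\mu_1-\mu_0$, up to an error $e^{-c/2\hbar}$ for times up to $e^{c/2\hbar}$. This frequency is the same for every static offset charge.

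*Charge dispersion.* Let $\Phi$ be any exact Floquet mode of the transmon, with quasienergy $\epsilon(n_g)$. Projecting Eq. (18) at $t=T$ on $\Phi$ gives

$$\big|e^{-i\epsilon(n_g)T}-e^{-i\mu_\alpha T}\big|\;\big|\langle\Phi|\mathcal J\chi_\alpha\rangle\big|\le Te^{-c/\hbar}.\tag{22}$$

Every mode whose overlap with a computational state is at least $1/2$ thus has a quasienergy within $Ce^{-c/\hbar}$ of $\mu_\alpha$, modulo $\omega$. This remains true exactly on resonance with a chaotic state. It bounds both the chaos-assisted peaks of the band and the gaps of the corresponding avoided crossings.

*Coupling to a bath.* The charge operator changes $m$ by at most one, and $\chi_\alpha$ is exponentially small on the edge. Hence $\mathbf n\,\mathcal J\chi_\alpha$ lies within $e^{-c/\hbar}$ of $\mathcal J\mathcal F_{2\rho}$. The squared charge matrix elements to all states orthogonal to this disc have an exponentially small sum.

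## V. Critical photon number

Theorems 1 and 2 apply at any drive frequency. We now locate the regular intervals for $\omega>1$, the usual case in dispersive readout.

**Theorem 3.** Let $\omega>1$. For every $\varepsilon$, Eq. (2) has exactly one solution with $\phi_*(t+T/2)=-\phi_*(t)$. It is stable on an interval $[0,\varepsilon_*)$, where

$$\varepsilon_*>\frac{\pi\omega^2-2}{\sqrt2\,\omega},\qquad\text{that is,}\qquad\bar n_*>\frac{(\pi\omega_d^2-2\omega_p^2)^2}{8g^2\omega_d^2}.\tag{23}$$

If $\omega\ne3$, regularity to any given order fails only on a subset of $[0,\varepsilon_*)$ with no accumulation point there.

*Proof.* On functions antiperiodic over $T/2$, the operator $\partial_t^{-2}$ has norm $\omega^{-2}$ in the root-mean-square norm. The map $\phi\mapsto-\partial_t^{-2}(\sin\phi+\varepsilon\omega\sin\omega t)$ is therefore a contraction. Its unique fixed point obeys

$$\|\phi_*\|_{\rm rms}\le\frac{1+\varepsilon\omega/\sqrt2}{\omega^2}.$$

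The operator $-\partial_t^2-\cos\phi_*$ has period $T/2$. Let $\lambda_0$ be its lowest periodic eigenvalue and $\lambda_1$ its lowest antiperiodic one. Since $\cos\phi_*\le1$, we have $\lambda_1\ge\omega^2-1>0$. The implicit function theorem then makes $\phi_*$ analytic in $\varepsilon$.

We now argue as in the classical stability criteria for Hill's equation. By the oscillation theorem [18], the multipliers of Eq. (3) over $T/2$ are distinct and of modulus one if $\lambda_0<0<\lambda_1$. They are real and off the unit circle if $\lambda_0>0$. Define $\varepsilon_*$ as the first zero of $\lambda_0$, or infinity if there is none. Below it, $b$ and $\nu$ are analytic, and $b$ has period $T/2$.

The function $\cos x+x^2/\pi$ is minimal at $x=\pm\pi/2$, so $\cos x\ge(\pi^2/4-x^2)/\pi$. If $\varepsilon$ is at most the bound in Eq. (23), then $\|\phi_*\|_{\rm rms}\le\pi/2$, and the time average of $\cos\phi_*$ is nonnegative. A constant trial function gives $\lambda_0\le0$. Equality would force $\cos\phi_*\equiv0$, which is impossible because $\phi_*$ has a zero. This proves Eq. (23).

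For weak drives, $\nu=1-\varepsilon^2\omega^2/[8(\omega^2-1)^2]+O(\varepsilon^4)$. Thus $\nu$ is analytic and not constant, so its critical points and its resonances of bounded order are isolated.

Finally, the cubic term of $W$ is antiperiodic over $T/2$. Second-order averaging therefore expresses $\beta$ through analytic functions of $\varepsilon$ and the denominators $1+e^{iq\nu T/2}$, with $q=1,3$. For $\omega\ne3$ these do not vanish at $\varepsilon=0$, where $\beta$ takes the pendulum value $-1/8$. So $\beta$ is meromorphic and not identically zero, and its zeros are isolated. ∎

Taking $k=3$ in Theorem 2 makes the excluded measures summable over integer values of $E_J/E_C$. By the Borel-Cantelli lemma, for $\omega>1$ with $\omega\neq3$ and almost every $\bar n<\bar n_*$, Eq. (18) holds for all sufficiently large integer $E_J/E_C$.

Conversely, no such states exist on this orbit where $\lambda_0>0$. In the displaced frame scaled by $\sqrt\hbar$, the nonlinear term is $O(\sqrt\hbar\,|x|^3)$. The propagator therefore converges strongly to that of the linearized motion [19]. A convergent family obeying Eq. (18) would tend to an eigenvector of a squeezing operator, and such an operator has none.

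The bound in Eq. (23) is nearly tight at high frequency. There $\lambda_0=-J_0(\varepsilon/\omega)+O(\omega^{-2})$, so $\varepsilon_*/\omega\to2.405$, the known collapse point of the Josephson potential [8]. Our bound gives $\pi/\sqrt2\approx2.221$.

At $\omega=1.34$, Eq. (23) gives $\varepsilon_*>1.92$. At the same frequency and finite $E_J/E_C$, Ref. [3] finds the first excited state absorbed by the chaotic layer at $\varepsilon\approx0.75$. A sufficiently deep transmon thus has protected states at more than six times that photon number, for the same $g/\omega_p$.

## VI. Conclusion

We have proved that the exponential protection of the transmon survives a strong periodic drive. Confinement to the regular island holds with error $e^{-c/\hbar}$ for polynomial times at every regular amplitude. For all but a vanishing fraction of these amplitudes, the leakage rate and the charge dispersion of the computational states obey the same bound, uniformly in offset charge. This establishes the law predicted in Ref. [3] and, for this system, replaces the stretched exponentials of normal-form theory by a true exponential.

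We have not evaluated $c$ or $\hbar_0$, and they are not uniform near the isolated irregular amplitudes. The theorems therefore give no error estimate for a particular device, for which branch analysis [4] remains the appropriate tool. We have also treated the drive as classical and of constant amplitude. Resonator fluctuations, the ring-up of the pulse and the dissipative steady state [7] are outside this analysis.

## Appendix A: Invariant tori

We use Theorem A of Ref. [20], for two angles and Diophantine exponent 2.

Let $\Omega\subset\mathbb R^2$ be a frequency domain. Let $\Omega_\Gamma$ contain those $w\in\Omega$ at distance at least $\Gamma$ from its boundary that satisfy $|q\cdot w|\ge\Gamma|q|^{-2}$ for all nonzero $q\in\mathbb Z^2$. Consider $w\cdot I+P(I,\theta,w)$. Assume $P$ is real analytic for $|I|<r_0$, $|\mathrm{Im}\,\theta|<s$ and $w$ within $\Gamma$ of $\Omega_\Gamma$, where $r_0,s,\Gamma\le1$.

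The theorem applies when $E=\sup|P|/(\Gamma r_0s^3)$ is below an absolute constant. Then each $w\in\Omega_\Gamma$ is the frequency of an invariant torus with linear flow, for the Hamiltonian at a shifted parameter $\varphi(w)$. The embedding of this torus is analytic for $|\mathrm{Im}\,\theta|<s/2$. It differs from the trivial embedding by $O(r_0E)$ in action and $O(sE)$ in angle, and $\varphi-\mathrm{id}=O(\Gamma s^3E)$. The Lipschitz constants in $w$ obey the same bounds divided by $\Gamma s^3$.

To apply it, note that the Birkhoff transformation is $O(\sqrt\rho)$-close to the identity on a fixed complex neighborhood of $y=1$. It brings Eq. (4) to $\nu y+\frac12\rho\beta y^2+O(\rho^{3/2})$. Take $\omega t$ as the second angle, and let $s\le1$ be a width of analyticity independent of $\rho$. Put $y=y_0+I_1$ and $w_1=\nu+\rho\beta y_0$, with $|y_0-1|<0.9\kappa$.

With $r_0=\rho^{1/4}$ and $\Gamma=\Gamma_0\rho$, we have $P=O(\rho^{3/2})$ and $E=O(\rho^{1/4})$. Since $P$ does not depend on $I_2$, the second frequency is not shifted, and we may fix $w_2=\omega$.

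On this line, each $q_1\ne0$ excludes $O(|q_1|)$ intervals of length $O(\Gamma|q_1|^{-3})$. For a small fixed $\Gamma_0$, the remaining values of $y_0$ have measure at least $3\kappa/2$, and they satisfy Eq. (7).

Undoing the Birkhoff transformation gives tori within $O(\rho^{1/4})$ of $(y,\theta)=(y_0,\vartheta)$, both in supremum norm and in Lipschitz norm with respect to $y_0$. Take $\sigma=s/10$, invert the angle, and write each torus as $y=Y+\partial_\theta S_Y$ with $S_Y$ of zero mean. The map $y_0\mapsto Y$ is Lipschitz-close to the identity. For small $\rho$, this gives the measure of $\mathcal C$ and Eq. (6), and Cauchy estimates bound the derivatives. Equation (5) expresses the invariance of the graph and the linearity of the flow on it.

## Appendix B: Quantum normal form on a torus

Let $J=-i\partial_\vartheta$. We show that $\gamma_j$ can be chosen so that

$$K_j=-i\partial_t+\nu_jJ+e_j(t)+hV,\qquad|V_{m'm}|\le Ce^{-\sigma|m'-m|+\delta(|m|+|m'|)},\tag{B1}$$

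where $e_j=O(1/h)$ is a scalar. We set $\gamma_j=0$ until the last step.

*The symbol.* Put $A=\sqrt h\,a$. All derivatives of $F$ at $x=0$ are bounded by 1. Wick's theorem therefore gives

$$hG=\sum_{k,l}w_{kl}A^{\dagger k}A^l,\qquad|w_{kl}|\le\frac{C^{k+l+1}}{k!\,l!}.\tag{B2}$$

The coefficients differ from their classical values by at most $h$ times such a bound. Also $A^{\dagger k}A^l|n\rangle=g_{kl}(hn)|n+k-l\rangle$, where $g_{kl}(y)$ is a product of $k+l$ factors $\sqrt{y+hs}$ with integers $|s|\le\max(k,l)$. Between states of $\mathcal F_{2\rho}$ each factor is at most $\sqrt2$, so $|(hG_M)_{n'n}|\le Ce^{-\sigma|n'-n|}$.

Define
$$v(y,\theta,t)=\sum_{k,l\le1/4h}w_{kl}\,g_{kl}(y)\,e^{i(k-l)\theta}.$$
It is analytic for $|y-1|\le1/2$ and $|\mathrm{Im}\,\theta|\le4\sigma$, where it equals $\mathsf H+O(h)$. Its Taylor coefficients at $y=1$ obey $|v_l|\le C2^l$. We approximate $hG_M$ by the differential operator

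$$\mathcal H=\sum_{l\le L}v_l(\theta,t)(\hat y-1)^l,\qquad\hat y=-ih\partial_\theta,\qquad L=\lfloor\kappa/h\rfloor.$$

*Entries with $|m|+|m'|<\kappa/h$.* Let $z=|hn-1|$. The norm of $(hG_M-\mathcal H)|n\rangle$ is at most $C2^{-L}$ for $z\le1/4$, and at most $C(L+1)e^{2Lz}$ otherwise. In the second case, Eq. (12) gives $|\langle n|\mathcal W_j|m\rangle|\le Ce^{-\sigma z/2h}$. Summing over $n$,

$$\|(hG_M-\mathcal H)\mathcal W_j|m\rangle\|\le Ch^{-1}e^{-\kappa/2h}\le Ch^2e^{-\sigma|m'-m|}.$$

This error fits within Eq. (B1), so we may work with $\mathcal H$.

Exactly, $\mathcal W_j^{-1}\hat y\,\mathcal W_j=y_j+h(fJ+f_0)$, where
$$y_j=Y_j+\partial_\theta S_j,\qquad f=\partial_\theta\vartheta_j,\qquad f_0=m_j-Y_j/h.$$
For $|\mathrm{Im}\,\vartheta|\le3\sigma$, we have $|y_j-1|\le1/8$, $|f|\le2$ and $|f_0|\le1$. With $D_m=f(m+J)+f_0$,

$$e^{-im\vartheta}\,\mathcal W_j^{-1}\mathcal H\,\mathcal W_j\,e^{im\vartheta}=\sum_{l\le L}v_l\,(y_j-1+hD_m)^l\,1.$$

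In the term of order $l\ge1$, shrink the strip by $\sigma/l$ at each factor. By Cauchy's estimate, each $D_m$ then costs at most $3(|m|+l)/\sigma$. On $|\mathrm{Im}\,\vartheta|\le2\sigma$ we obtain

$$|(y_j-1+h'D_m)^l\,1|\le4^{-l}\quad\text{for all complex }|h'|\le h_0=\frac{\sigma}{24(|m|+l)}.$$

Our choice of $\kappa$ ensures $h\le h_0/2$. Expanding to first order in $h'$ at $h'=h$ thus leaves a remainder of at most $2\cdot4^{-l}(h/h_0)^2$. The sum over $l$ equals

$$\mathsf H(y_j,\theta,t)+hmf\,\partial_y\mathsf H(y_j,\theta,t)+hg(\vartheta,t)+O\big(h^2(1+|m|)^2\big)$$

on this strip, with $g$ bounded, analytic and independent of $m$. The Fourier coefficients of the remainder decay at least as $e^{-\sigma|m'-m|}$.

The time derivative transforms as
$$\mathcal W_j^{-1}(-i\partial_t)\mathcal W_j=-i\partial_t+\partial_tS_j/h+(\partial_t\vartheta_j)J.$$
Adding the two contributions and using Eq. (5) gives Eq. (B1) for these entries, with the extra term $g$.

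*Entries with $|m|+|m'|\ge\kappa/h$.* By Eq. (12), the entries of $\mathcal W_j^{-1}G_M\mathcal W_j$ are at most

$$Ch^{-3}e^{-\sigma|m'-m|+\eta(|m|+|m'|)+2\eta/h}.$$

All other terms of $hV$ have entries at most $C(h^{-1}+|m|)e^{-\sigma|m'-m|}$. Here $1/h\le(|m|+|m'|)/\kappa$, and Eq. (10) gives $\eta(1+2/\kappa)<\delta$. The bound on $V$ follows.

*Removing $g$.* For $q\ne0$ and a $T$-periodic source $o$, the equation $(-i\partial_t+q\nu_j)x=o$ has the periodic solution

$$x(t)=\frac{i}{e^{iq\nu_jT}-1}\int_0^Te^{iq\nu_jt'}o(t+t')\,dt'.\tag{B3}$$

By Eq. (7), $|x|\le Cq^2\sup|o|$. Taking for $o$ the Fourier components of $-g$ defines those of $\gamma_j$, which is then bounded for $|\mathrm{Im}\,\vartheta|\le3\sigma/2$. Conjugation by $e^{\gamma_j}$ replaces $g$ by its angular mean, which joins $e_j$. It preserves the bound on $V$ because $3\sigma/2>\sigma+\delta$.

## Appendix C: Decoupling the two sides of a torus

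Let $\mathcal L_s$ denote the continuous $T$-periodic matrices with entries bounded by $Ce^{-s(|m|+|m'|)}$. This class is closed under products. For $s\le\sigma$, multiplication on either side by a matrix obeying the bound in Eq. (B1) maps $\mathcal L_s$ into $\mathcal L_{s-2\delta}$.

Write $K_0=-i\partial_t+\nu_jJ+e_j$, and split matrices into blocks with $P_\pm$. On the off-diagonal blocks, $|m'-m|=|m|+|m'|$. The off-diagonal part of $V$ therefore lies in $\mathcal L_{\sigma-\delta}$.

Suppose $K_j$ has been brought to the form $K'=K_0+hD+h^nB$. Here $B\in\mathcal L_s$ is off-diagonal, and $D$ is the block-diagonal part of $V$ plus a block-diagonal element of $\mathcal L_s$. This holds initially with $n=1$.

Since $B$ has no entries with $m'=m$, Eq. (B3) solves $[K_0,X]=-B$ with $X\in\mathcal L_{s-\delta}$. Direct multiplication gives

$$(1+h^nX)^{-1}K'(1+h^nX)=K_0+hD+h^{n+1}(1+h^nX)^{-1}\big([D,X]+h^{n-1}BX\big).$$

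For small $h$, the inverse is given by a Neumann series, and the coefficient of $h^{n+1}$ lies in $\mathcal L_{s-3\delta}$. Absorbing its block-diagonal part into $D$ advances the induction.

After $r-1$ steps, the decay rate is still at least $\sigma-3r\delta\ge\sigma/2$. We obtain $Z$ with $Z^{\pm1}-1\in h\mathcal L_{\sigma/2}$ and $Z^{-1}K_jZ=K_0+hD+h^rB$. Then $Q_j=ZP_+Z^{-1}$ satisfies $[K_j,Q_j]=h^rZ[B,P_+]Z^{-1}$, which proves Lemma 2.

## Appendix D: Truncation errors and level slopes

*Truncation.* By Eq. (B2), $hG$ is bounded uniformly on $\mathcal F_{2\rho}$. Only terms with $k\ge1/2h$ can take a state from $hm\le3/2$ to $m>M$. Their norms are at most $C^{k+l+1}(2+hk)^{k/2}/(k!\,l!)$, which has an exponentially small sum. Hence

$$\|(G-G_M)\psi\|\le\frac Ch\big(\|P_{\rm edge}\psi\|+e^{-c/\hbar}\big).$$

*Cutoff.* For normalized $\psi$ supported on $m\le M+1$, the deviation $x=\sqrt\hbar(ba+\bar ba^\dagger)$ satisfies

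$$\|(x/2)^M\psi\|\le\big[|b|^2\hbar(2M+1)\big]^{M/2}\le(5\rho|b|^2)^{M/2}.$$

For small $\rho$ and $\psi\in\mathcal F_{2\rho}$, both $\psi$ and $p\psi$ are therefore exponentially small on $|x|\ge2$. This makes $\mathcal J$ almost isometric.

The commutator of $\zeta$ with $H-i\hbar\partial_t$ is of first order in $p$ and is supported on $|x|\ge2$. The factor $e^{in_g\phi}$ removes the offset charge exactly. Duhamel's formula now gives Eq. (9).

*Level slopes.* The part of degree $l\ge3$ of $\partial_\varepsilon(G-\nu N)$ is a sum of products of $l$ ladder operators. The moduli of its coefficients sum to at most $\hbar^{l/2-1}C^l/l!$. Each product has a single nonzero diagonal, with entries at most

$$[\min(m,m')+l]^{l/2}\le l\,(M+l)^{l/2-1}\sqrt{(m+1)(m'+1)}$$

for $m,m'\le M$. When $\hbar\le\rho$, we have $\hbar(M+l)\le\rho(2+l)$. Summing over $l$ bounds the quadratic form by $C\sqrt\rho\,(N+1)$, with $C$ independent of $\rho$. The transformation $R$ acts on a fixed number of states and adds only $O(\sqrt\hbar)$. This gives Eq. (20).
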